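\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SRA}{SRA}
\DeclareMathOperator{\ex}{ex}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Sharp thresholds for rough self-contracting curves]{Sharp thresholds for the rectifiability of rough self-contracting curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Durand Cartagena and Tyson proved that in an $\SRA(\alpha)$ free metric space, $\tfrac12<\alpha<1$, bounded rough $\lambda$-self-contracting curves are rectifiable when $\lambda$ is small enough. We find the optimal form of this theorem. Let $0<\alpha<1$ and $N\ge3$. If no $\SRA(\alpha)$ subset of a metric space has more than $N$ points, then such curves are rectifiable for all $\lambda<\alpha/(N-2)$. For every $\alpha$ and $N$, this statement fails at $\lambda=\alpha/(N-2)$.

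We also determine the threshold in Euclidean space. In any normed space of dimension $n\ge2$, bounded rough $\lambda$-self-contracting curves are rectifiable for all $\lambda<1/(n-1)$. At $\lambda=1/(n-1)$, Euclidean $n$-space contains a bounded, continuous, unrectifiable example.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A curve is self-contracting if it never moves away from a point which it will visit later. Daniilidis, Ley and Sabourau \cite{DLS} isolated this property of the gradient trajectories of convex functions. Bounded self-contracting curves have finite length in Euclidean spaces \cite{MP}, \cite{DDDL} and in all finite-dimensional normed spaces \cite{ST}. Zolotov \cite{Z} found a purely metric explanation: a bounded unrectifiable self-contracting curve contains arbitrarily large sets with {\it small rough angles}, and many spaces contain no such sets \cite{LOZ}.

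Daniilidis, Deville and Durand Cartagena \cite{DaDuDe} relaxed self-contraction by an error term with a parameter $\lambda$. They proved rectifiability for continuous curves in $\R^n$ when $\lambda<1/n$, and for continuous curves in the plane when $\lambda<1$. They also constructed an unrectifiable curve in $\R^3$ satisfying a weaker cone condition, but left open the case $n\ge3$, $\lambda\ge1/n$ of the metric condition. Durand Cartagena and Tyson \cite{DT} then extended Zolotov's theorem to small positive $\lambda$.

In this paper we determine exactly how large $\lambda$ may be, both in the setting of \cite{DT} and in Euclidean space.

\subsection{Statement of main results}

A {\it curve} in a metric space $(X,d)$ is a map $\gamma:I\to X$ with $I\subset\R$, not necessarily continuous. Its length is the supremum of $\sum_i d(\gamma(t_i),\gamma(t_{i+1}))$ over finite increasing sequences in $I$, and it is {\it rectifiable} if its length is finite. It is {\it rough $\lambda$-self-contracting}, $-1\le\lambda\le1$, if
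\[
d(\gamma(t_2),\gamma(t_3))\le d(\gamma(t_1),\gamma(t_3))+\lambda\, d(\gamma(t_1),\gamma(t_2))\qquad\mbox{whenever }t_1\le t_2\le t_3 .
\]
Sequences are curves in this sense. They can also be regarded as step functions on an interval.

A set satisfies the {\it $\SRA(\alpha)$ condition} if
\[
d(x,y)\le\max\{d(x,z)+\alpha d(z,y),\ \alpha d(x,z)+d(z,y)\}
\]
for all of its points $x,y,z$. Let $N_\alpha(X)$ be the supremum of the cardinalities of the $\SRA(\alpha)$ subsets of $X$. The space is {\it $\SRA(\alpha)$ free} if $N_\alpha(X)<\infty$.

Theorem 1.3 of \cite{DT} says that if $\tfrac12<\alpha<1$ and $X$ is $\SRA(\alpha)$ free, then bounded rough $\lambda$-self-contracting curves in $X$ are rectifiable for $\lambda$ below some $\lambda_0(\alpha,X)>0$. The value of $\lambda_0$ obtained there is exponentially small in a hypergraph Ramsey number. Our first theorem covers every $\alpha$ and gives the best possible value.

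\begin{theorem}\label{thm:metric}
Let $0<\alpha<1$ and let $N\ge3$ be an integer.
\begin{itemize}
\item[(i)] If $N_\alpha(X)\le N$ and $\lambda<\alpha/(N-2)$, then every bounded rough $\lambda$-self-contracting curve $\gamma$ in $X$ has length at most $C(\alpha,N,\lambda)\diam\gamma$.
\item[(ii)] For $\lambda=\alpha/(N-2)$, there is a bounded metric space $X$ with $N_\alpha(X)\le N$ which contains an unrectifiable rough $\lambda$-self-contracting sequence.
\end{itemize}
\end{theorem}

Part (i) answers \cite[Question 5.7]{DT}, which asks about $\alpha\le\tfrac12$. Even for $\lambda=0$ it extends the range $\alpha>\tfrac12$ of \cite{Z}. The remaining cases $N=2$ and $\alpha=0$ are settled in Remarks \ref{rem:two} and \ref{rem:zero}.

Following \cite[Question 5.1]{DT}, let $\lambda_0^*(X)$ be the supremum of those $\lambda$ for which all bounded rough $\lambda$-self-contracting curves in $X$ are rectifiable. That question asks for the value of $\lambda_0^*(X)$, and the discussion after it raises the possibility that $\lambda_0^*(X)=1$ for every $\SRA(\alpha)$ free space. Our second theorem shows that this fails already in $\R^3$.

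\begin{theorem}\label{thm:normed}
Let $n\ge2$.
\begin{itemize}
\item[(i)] If $X$ is an $n$-dimensional normed space and $\lambda<1/(n-1)$, then every bounded rough $\lambda$-self-contracting curve $\gamma$ in $X$ has length at most $C(X,\lambda)\diam\gamma$.
\item[(ii)] For $\lambda=1/(n-1)$, Euclidean $\R^n$ contains a bounded, continuous, injective, unrectifiable curve which is rough $\lambda$-self-contracting in both orientations.
\end{itemize}
In particular, $\lambda_0^*(\R^n)=1/(n-1)$.
\end{theorem}

The plan of finding $\SRA(\alpha)$ sets inside long curves is Zolotov's. We replace the weighted sums used in \cite{Z} and \cite{DT} by a selection argument followed by averaging. The proof of Theorem \ref{thm:normed}(i) ends with a convexity computation from \cite{DaDuDe}, with a theorem of B\'ar\'any and Karasev \cite{BK} in place of Carath\'eodory's theorem. Both counterexamples are built from successively finer oscillations, in the manner of convex integration.

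Section \ref{sec:chains} contains the proof of Theorem \ref{thm:metric}(i), and section \ref{sec:extremal} the construction for Theorem \ref{thm:metric}(ii). Theorem \ref{thm:normed} is proved in section \ref{sec:normed}, which is independent of section \ref{sec:extremal}. Section \ref{sec:questions} lists some questions.

\section{Long chains in $\SRA(\alpha)$ free spaces}\label{sec:chains}

\subsection{Definitions and preliminary facts}

Rough self-contraction weakens as $\lambda$ increases, so we assume $0\le\lambda<1$ in this section. As in \cite{Z} and \cite{DT}, it is convenient to work with finite sets and to reverse the orientation.

\begin{definition}[Chains]
A {\it chain} is a nonempty, finite, linearly ordered subset $S=\{x_1<\dots<x_k\}$ of a metric space. Its {\it steps} are the pairs $(x_i,x_{i+1})$, and its length is $L(S)=\sum_i d(x_i,x_{i+1})$. Its {\it arcs} are the sets $S[x,z]=\{y\in S:x\le y\le z\}$. We say that $S$ is
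\begin{itemize}
\item {\it $T$-long} if $L(S)>T\diam S$,
\item {\it $M$-bounded turning} if $\diam S[x,z]\le M d(x,z)$ for all $x<z$,
\item a {\it $\lambda$-chain} if
\begin{equation}\label{eq:chain}
d(x,y)\le d(x,z)+\lambda d(y,z)\qquad\mbox{for all }x<y<z.
\end{equation}
\end{itemize}
\end{definition}

Inequality \eqref{eq:chain} and the triangle inequality give $d(x,y)\le\frac{1+\lambda}{1-\lambda}d(x,z)$. Hence $\lambda$-chains are $M$-bounded turning with $M=2\frac{1+\lambda}{1-\lambda}$, as observed in \cite[Lemma 4.4]{DT}. The same estimate shows that a rough $\lambda$-self-contracting curve is constant between any two times at which it takes the same value. So a finite sample of such a curve, read backwards and with repetitions deleted, is a $\lambda$-chain of the same length. To prove part (i) of either theorem, it therefore suffices to find $T$ such that no $\lambda$-chain in $X$ is $T$-long.

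For $y<z$ we define the {\it rate} of the pair $(y,z)$ seen from a point $v$ by
\[
\Delta_v(y,z)=\frac{d(v,z)-d(v,y)}{d(y,z)}\in[-1,1].
\]
Thus \eqref{eq:chain} says that $\Delta_x(y,z)\ge-\lambda$ for $x<y<z$.

A triple with side lengths $a\le b\le c$ satisfies the $\SRA(\alpha)$ condition if and only if its {\it excess} $\ex=c-b-\alpha a$ is at most zero. In particular, if $yz$ is a shortest side of the triple $\{v,y,z\}$, then
\begin{equation}\label{eq:short}
\{v,y,z\}\mbox{ is an $\SRA(\alpha)$ set}\quad\Longleftrightarrow\quad|\Delta_v(y,z)|\le\alpha .
\end{equation}

We say that $X$ has {\it packing bound} $\nu:[1,\infty)\to[1,\infty)$ if every subset whose nonzero distances lie in an interval $[s,Rs]$, $s>0$, has at most $\nu(R)$ points. Finite-dimensional normed spaces have a packing bound. If $\alpha>0$ and $N_\alpha(X)\le N$, then $X$ has a packing bound depending only on $\alpha$ and $N$; this is essentially \cite[Theorem 6]{LOZ}. Indeed, color each pair by the integer part of $\log_{1+\alpha}(d(x,y)/s)$. Monochromatic sets satisfy the $\SRA(\alpha)$ condition, and Ramsey's theorem applies.

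\subsection{Proof of Theorem \ref{thm:metric}(i)}

We rely on two technical propositions, whose proofs are given in subsection \ref{subsec:technical}. The first finds a long subchain, each step of which is followed by a much smaller arc that is still long.

\begin{proposition}\label{prop:select}
Let $X$ have packing bound $\nu$, and let $M,T\ge1$ and $0<\eta\le1$. There is $T'=T'(T,\eta,M,\nu)\ge T$ such that every $T'$-long, $M$-bounded turning chain $S\subset X$ has a subchain $Y=\{y_0<\dots<y_q\}$ with the following properties:
\begin{itemize}
\item[(a)] $L(Y)>T\diam S$;
\item[(b)] each $y_j$, $j\ge1$, is the first point of a $T$-long arc of $S$ of diameter at most $\eta\, d(y_{j-1},y_j)$.
\end{itemize}
\end{proposition}

The second is needed only in Remark \ref{rem:two} and in section \ref{sec:normed}.

\begin{proposition}\label{prop:line}
Let $S$ be an $M$-bounded turning chain and let $\eps>0$. If some $f:S\to\R$ satisfies $\eps\, d(x,y)\le|f(x)-f(y)|\le d(x,y)$ for all $x,y\in S$, then $L(S)\le C(M,\eps)\diam S$.
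\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:metric}(i)]
Choose $\theta$ with $(N-2)\lambda<\theta<\alpha$. Then choose $0<\eta\le\tfrac12$ and $T_N\ge1$ so that
\[
\frac{\theta+\eta}{1-\eta}\le\alpha\qquad\mbox{and}\qquad(N-2)\lambda+\frac N{T_N}\le\theta .
\]
For $k=N,\dots,1$ let $T_{k-1}=T'(T_k,\eta,M,\nu)$. These numbers depend only on $\alpha$, $N$ and $\lambda$. Suppose that $S_0\subset X$ is a $T_0$-long $\lambda$-chain. We will find an $\SRA(\alpha)$ set with $N+1$ points, which is a contradiction.

For $k=1,\dots,N$ we construct a $T_k$-long arc $S_k$ of $S_{k-1}$, with first point $z_k$, and a point $x_k\in S_{k-1}$ with $x_k<z_k$, such that
\begin{equation}\label{eq:comb}
\diam S_k\le\eta r_k\quad\mbox{and}\quad\Delta_{x_i}(x_k,z_k)\le\theta\ \mbox{ for }i<k,\qquad\mbox{where }r_k=d(x_k,z_k).
\end{equation}
Suppose that this has been done for all indices less than $k$. Apply Proposition \ref{prop:select} to $S_{k-1}$ with $T=T_k$. The resulting subchain $Y$ satisfies
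\[
\sum_{j=1}^q d(y_{j-1},y_j)\sum_{i<k}\Delta_{x_i}(y_{j-1},y_j)=\sum_{i<k}\bigl(d(x_i,y_q)-d(x_i,y_0)\bigr)\le N\diam S_{k-1}\le\frac N{T_k}L(Y).
\]
Hence $\sum_{i<k}\Delta_{x_i}(y_{j-1},y_j)\le N/T_k$ for some $j$. This sum has at most $N-1$ terms, and each is at least $-\lambda$ because the points $x_i$ precede $S_{k-1}$. So each term is at most $(N-2)\lambda+N/T_k\le\theta$. We take $x_k=y_{j-1}$ and $z_k=y_j$, and we let $S_k$ be the arc provided by (b).

Put $x_{N+1}=z_N$, and let $i<j<k\le N+1$. Both $x_j$ and $x_k$ lie in $S_i$. They are therefore within $\eta r_i$ of each other and at distance at least $(1-\eta)r_i$ from $x_i$, so $x_jx_k$ is a shortest side of the triple. Since $x_k\in S_j$, \eqref{eq:comb} gives
\[
-\alpha\le-\lambda\le\Delta_{x_i}(x_j,x_k)\le\frac{\theta r_j+\eta r_j}{(1-\eta)r_j}\le\alpha .
\]
By \eqref{eq:short}, $\{x_1,\dots,x_{N+1}\}$ is an $\SRA(\alpha)$ set.
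\end{proof}

\begin{remark}\label{rem:two}
If $N_\alpha(X)\le2$, the conclusion holds for all $\lambda<1$. Indeed, a sufficiently long $\lambda$-chain contains a point $x$ and a $T$-long arc $A$ with $\diam A\le\dist(x,A)$, by Proposition \ref{prop:select} with $\eta=\tfrac12$. By \eqref{eq:short}, $|\Delta_x|>\alpha$ on all pairs in $A$. Proposition \ref{prop:line} with $f=d(x,\cdot)$ then bounds $T$.
\end{remark}

\begin{remark}\label{rem:zero}
The hypothesis $\alpha>0$ cannot be dropped. The interval $[0,1]$ with the metric $|s-t|^{1/2}$ contains no three-point $\SRA(0)$ set, and its identity parametrization is self-contracting and unrectifiable.
\end{remark}

\subsection{Proofs of the technical propositions}\label{subsec:technical}

\begin{proof}[Proof of Proposition \ref{prop:select}]
Let $y_0$ be the first point of $S$. Given $y_j$, let $y_{j+1}$ be the first point $y>y_j$ at which there starts a $T$-long arc of diameter at most $\eta\, d(y_j,y)$. We stop when there is no such point. Then (b) holds.

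Fix $j$ and put $a=y_j$. Let $A$ be the arc from $a$ up to, but not including, $y_{j+1}$; if $j=q$, let $A$ run to the end of $S$. We claim that
\begin{equation}\label{eq:between}
L(A)\le C\diam A,\qquad\mbox{where }C=2(T+2)\,\nu(2M^2/\eta).
\end{equation}
The sets $A_k=\{y\in A:2^k<\diam S[a,y]\le2^{k+1}\}$, $k\in\mathbb Z$, are empty or are arcs, and they partition $A\setminus\{a\}$. Fix $k$ and put $s=\eta2^k/M$. Working from left to right, divide $A_k$ into maximal arcs of diameter at most $s$.

By maximality and bounded turning, the first points of these arcs are at mutual distances greater than $s/M$. So there are at most $\nu(2M^2/\eta)$ arcs. Each starts at a point $y$ which was not selected and which satisfies $\eta\, d(a,y)>s$. Thus it is not $T$-long, and its length is at most $Ts\le T2^k$. The step entering it has length at most $2^{k+1}$. Consequently the steps which end in $A_k$ have total length at most $(T+2)\nu(2M^2/\eta)2^k$. Summing over all $k$ with $2^k<\diam A$ proves \eqref{eq:between}.

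Adding the step into $y_{j+1}$, we get $L(S[y_j,y_{j+1}])\le(C+1)Md(y_j,y_{j+1})$ for $j<q$. Therefore $L(S)\le(C+1)M\,(L(Y)+\diam S)$, and (a) holds with $T'=(C+1)M(T+1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:line}]
The chain $f(S)$ is $(M/\eps)$-bounded turning, and $L(S)\le L(f(S))/\eps$. So we may assume that $S=\{x_1<\dots<x_k\}$ is a subset of $\R$, with an ordering that need not be the usual one.

Walk along the real line from $x_i$ to $x_{i+1}$. At some stage we cross a component of $\R\setminus S$ with endpoints $x_a,x_b$, where $a\le i<b$. Charge the $i$th step to this component, and let $g=|x_a-x_b|$. Then
\[
g\le|x_i-x_{i+1}|\le\diam S[x_a,x_b]\le Mg .
\]
If steps $i<j$ are charged to the same component, then $|x_i-x_j|\ge|x_i-x_{i+1}|/M\ge g/M$, and both points lie in $S[x_a,x_b]$. So at most $M^2+1$ steps are charged to it. Summing over the bounded components gives $L(S)\le M(M^2+1)\diam S$.
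\end{proof}

\section{An extremal $\SRA(\alpha)$ free space}\label{sec:extremal}

In this section we prove Theorem \ref{thm:metric}(ii). Put $m=N-1\ge2$ and $\lambda=\alpha/(m-1)$. Fix $\sigma\in(\alpha,1)$, and fix $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:delta}
\kappa:=\frac1{1+\delta}>\sigma\qquad\mbox{and}\qquad\sigma-\delta>\alpha(1+3\delta).
\end{equation}

The averaging in the previous section suggests the construction. We gain length by inserting many small gaps, colored cyclically with $m$ colors. Each earlier point also has a color. It sees the gaps of its own color at a rate slightly above $\alpha$ and the others at a rate close to $-\lambda$, so that the changes cancel. No gap then has a rate in $[-\alpha,\alpha]$ for $m$ earlier points of different colors. A second operation, folding, keeps later points from forming large $\SRA(\alpha)$ sets.

\subsection{Definitions}

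A {\it bar} is an ordered metric space which is isometric, by an order-preserving map, to a nondegenerate compact interval. We write $|P|$ for the length of a bar $P$.

\begin{definition}[Scaffolds]\label{def:scaffold}
Let $Z$ be a linearly ordered metric space, partitioned into finitely many {\it pieces} $P_1<\dots<P_k$, each a point or a bar. Suppose that each pair of pieces $P<Q$ has a color $\chi(P,Q)\in\{1,\dots,m\}$, and write $\chi(x,y)=\chi(P,Q)$ for $x\in P$, $y\in Q$. We call $Z$ a {\it scaffold} if the following hold.
\begin{itemize}
\item[(S1)] There is $\sigma'>\sigma$ such that, for $y<y'$ in a bar $P$, we have $\Delta_v(y,y')\ge\sigma'$ if $v<P$, and $|\Delta_v(y,y')|\ge\sigma'$ if $v>P$.
\item[(S2)] For $y\le y'$ in a piece $P$, we have $d(y,y')<d(v,y')$ if $v<P$, and $d(y,y')<d(v,y)$ if $v>P$.
\item[(S3)] For $x<y<z$ in three different pieces, the three triangle inequalities and \eqref{eq:chain} hold strictly.
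\item[(S4)] Every $\SRA(\alpha)$ triple $x<y<z$ lies in three different pieces. If moreover $z$ lies in a bar, then $\chi(x,z)\ne\chi(y,z)$.
\item[(S5)] $N_\alpha(Z)\le m+1$.
\end{itemize}
\end{definition}

A single bar is a scaffold. By (S1)--(S3), inequality \eqref{eq:chain} holds for all $x<y<z$ in a scaffold.

\begin{definition}[Refinements]
Let $P$ be a bar of a scaffold $Z$. An {\it $\eta$-refinement of $Z$ at $P$} is a scaffold obtained by putting finitely many new pieces in the place of $P$, together with a map $\pi$ from the new points to $P$. We require that
\begin{itemize}
\item distances between the remaining old points are unchanged,
\item $\pi$, extended by the identity, changes no distance by more than $\eta$,
\item $\Delta_y=\Delta_{\pi y}$ on every remaining old bar, for every new point $y$.
\end{itemize}
A bar $P$ is {\it taut} if $|\Delta_v|=1$ on all pairs in $P$ for every $v>P$.
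\end{definition}

Refining a new bar of a refinement gives a refinement of the original scaffold, and the errors add. Refining one bar leaves the other taut bars taut.

\subsection{Proof of Theorem \ref{thm:metric}(ii)}

We reduce the theorem to two lemmas, proved in subsection \ref{subsec:operations}. In both, $P$ is a bar of a scaffold and $\eta>0$ is arbitrary.

\begin{lemma}[Cutting and folding]\label{lem:fold}
{\rm(a)} There is an $\eta$-refinement at $P$ whose new pieces are two bars.

{\rm(b)} Let $w>P$ be a one-point piece. There is an $\eta$-refinement at $P$ whose new pieces are bars of total length at least $|P|-\eta$, with the following property. On each new bar $Q$ we have $|\Delta_v|=1$ for $v=w$, for every new point $v>Q$, and for every old point $v>P$ which had $|\Delta_v|=1$ on $P$.
\end{lemma}

\begin{lemma}[Stretching]\label{lem:stretch}
If $P$ is taut, there is an $\eta$-refinement at $P$ whose new pieces are bars of total length $|P|$, such that the distances between consecutive new bars add up to at least $\delta|P|/2$.
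\end{lemma}

\begin{proposition}\label{prop:develop}
Let $G\ge0$ be an integer. If $P$ is the last bar of a scaffold and $\eta>0$, then there is an $\eta$-refinement at $P$ whose new pieces are points, forming a chain $F$ with $L(F)\ge G\delta|P|/4$.
\end{proposition}

\begin{proof}
We use induction on $G$. For $G=0$, keep one point of $P$ and discard the rest.

Assume the statement for $G$, and let $\tau>0$ be small. Only finitely many points $w_1,\dots,w_p$ follow $P$. Fold $P$ with respect to $w_1$, then fold each resulting bar with respect to $w_2$, and so on. After the $j$th round, a new bar has $|\Delta_v|=1$ for every later point $v$ other than $w_{j+1},\dots,w_p$. So we end with taut bars, and we can arrange that their total length is at least $(1-\tau)|P|$. Stretch each of them. This gives bars $B_1<\dots<B_k$ with
\[
\sum_i|B_i|\ge(1-\tau)|P|,\qquad\sum_i\dist(B_i,B_{i+1})\ge(1-\tau)\,\delta|P|/2 .
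\]
Apply the inductive hypothesis, with error $\eta'$, to $B_k,B_{k-1},\dots,B_1$ in this order. Each is the last bar when its turn comes. The union $F$ of the resulting chains satisfies
\[
L(F)\ge(1-\tau)\,(G+2)\,\delta|P|/4-2k\eta' .
\]
This is at least $(G+1)\delta|P|/4$ if $\tau$, and then $\eta'$, are small enough. We have made finitely many refinements, each with an error as small as we please, so the total error can be kept below $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}(ii)]
Start with $Z_0=[0,1]$. Suppose that the scaffold $Z_{j-1}$ consists of one bar followed by finitely many points. Cut the bar in two. By Proposition \ref{prop:develop}, replace the second of the two bars by a chain $F_j$ with $L(F_j)\ge1$. Do this with total error at most $2^{-j}$, and call the result $Z_j$. Then $\diam Z_j\le2$, and later stages do not change distances within $F_1\cup\dots\cup F_j$.

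Thus $X=\bigcup_jF_j$, ordered so that $\dots<F_2<F_1$, is a bounded metric space. Each of its finite subsets lies in a scaffold. Hence $N_\alpha(X)\le m+1=N$, and \eqref{eq:chain} holds throughout $X$. Listing the points of $X$ in decreasing order gives a rough $\lambda$-self-contracting sequence of infinite length.
\end{proof}

\subsection{Replacing a bar by a row}

A {\it row} is a finite union $R\subset\R$ of disjoint nondegenerate compact intervals, which are its pieces, with any coloring and with the metric
\[
d'(y,y')=\begin{cases}|y-y'|&\mbox{if $y,y'$ lie in the same interval,}\\ \Phi(|y-y'|)+\mu&\mbox{otherwise.}\end{cases}
\]
Here $\Phi$ is concave and piecewise affine with slopes in $[\kappa,1]$, and $\Phi(s)=s$ for $s$ between zero and the length of the longest interval. The number $\mu>0$ is so small that $\alpha(s+\mu)<\kappa s$ whenever $s$ is at least the length of the shortest gap of $R$.

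For $x<y<z$ in $R$ we have
\[
d'(x,z)-d'(x,y)\ge\kappa(z-y)>\alpha d'(y,z),\qquad d'(x,z)-d'(y,z)\ge\kappa(y-x)>\alpha d'(x,y).
\]
By concavity $d'(x,z)\le d'(x,y)+d'(y,z)$, and this is strict for points in three different intervals. It follows that a row is a scaffold with no $\SRA(\alpha)$ triples.

Now let $P$ be a bar of a scaffold $Z$. Suppose that we are given a row $R$, a nondecreasing map $\pi:R\to P$, and a function $\beta_V:R\to\R$ for each piece $V\ne P$. Form $Z'$ by putting $R$ in the place of $P$. Let $d'=d$ on $Z\setminus P$, and set
\begin{equation}\label{eq:glue}
d'(v,y)=d(v,\pi y)+\beta_V(y),\qquad v\in V,\ y\in R .
\end{equation}
A pair formed by $V$ and a piece of $R$ receives the color of the pair formed by $V$ and $P$. We write $\Delta'$ for rates computed with $d'$.

\begin{proposition}\label{prop:replace}
If $\eta>0$ is small enough, depending only on $Z$, then $Z'$ is an $\eta$-refinement of $Z$ provided the following hold.
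\begin{itemize}
\item[(R1)] $|\beta_V|\le\eta$ for all $V$, and $|d'(y,y')-d(\pi y,\pi y')|\le\eta$ for all $y,y'\in R$.
\item[(R2)] For $v\notin R$ and $y<y'$ in the same interval of $R$, the inequalities in {\rm(S1)} hold for $\Delta'$ with some $\sigma'>\sigma$, and $|\Delta'_v(y,y')|\le1$. For $y<y'$ in different intervals, $|\Delta'_v(y,y')|<1$, and also $\Delta'_v(y,y')>-\lambda$ if $v<R$.
\item[(R3)] For $y<y'$ in different intervals of $R$, the set $\{v\notin R:|\Delta'_v(y,y')|\le\alpha\}$ either is a single one-point piece following $R$, or consists only of points $v<R$ with $\chi(v,y')\ne\chi(y,y')$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $Z\ne P$. Let $4r$ be the least distance between two pieces of $Z$, and take $\eta\le r$. Extend $\pi$ by the identity. Each of the following families of configurations in $Z$ is compact, and satisfies the indicated strict inequalities:
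\begin{itemize}
\item[(a)] the configurations in (S2) and (S3), with the inequalities stated there;
\item[(b)] triples with two points in one bar at distance at least $r$, and the third in another piece, with $\ex>0$;
\item[(c)] triples $x<y<z$ in different pieces with $z$ in a bar and $\chi(x,z)=\chi(y,z)$, with $\ex>0$;
\item[(d)] sets of $m+2$ points in different pieces, with the largest excess of a triple positive.
\end{itemize}
By (R1), for small $\eta$ the same strict inequalities hold for every configuration in $Z'$ whose image under $\pi$ belongs to the corresponding family. Triples contained in $R$ or disjoint from $R$ have all the required properties, so we consider only the others.

\smallskip
\noindent{\bf Step 1: the triangle inequality and (S1)--(S3).} Suppose that exactly one point $y$ of a triple lies in $R$. If the other two lie in different pieces, we use (a). If they are points $v,v'$ of one bar, then by \eqref{eq:glue}
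\[
d'(y,v')-d'(y,v)=d(\pi y,v')-d(\pi y,v).
\]
This gives $\Delta'_y=\Delta_{\pi y}$ on that bar, and hence (S1) and two of the triangle inequalities. From (a) we get (S2), which implies the third.

Suppose next that the triple consists of $y<y'$ in $R$ and $v\notin R$. By (a), the inequality in (S2) holds whether or not $y$ and $y'$ lie in the same interval. It gives the strict triangle inequality for the side $yy'$, and also strictness in \eqref{eq:chain} when $v>R$. The remaining inequalities are those in (R2).

\smallskip
\noindent{\bf Step 2: (S4).} Consider an $\SRA(\alpha)$ triple $\{v,p,q\}$ in which $p<q$ have images in the same piece of $Z$. By (b), $d(\pi p,\pi q)<r$. Hence $d'(p,q)<2r$, while the other two sides are at least $3r$. By \eqref{eq:short},
\begin{equation}\label{eq:flat}
|\Delta'_v(p,q)|\le\alpha .
\end{equation}
By (S1), $p$ and $q$ lie in different pieces of $Z'$. This proves the first assertion of (S4). The second follows from (c) if exactly one point of the triple lies in $R$, and from \eqref{eq:flat} and (R3) if two do.

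\smallskip
\noindent{\bf Step 3: (S5).} Suppose that $A\subset Z'$ is an $\SRA(\alpha)$ set with $m+2$ points. Its points lie in different pieces by (S4), and at most two lie in $R$. By (d), exactly two do, say $y<y'$. Each of the other $m\ge2$ points $v$ satisfies $|\Delta'_v(y,y')|\le\alpha$ by \eqref{eq:flat}. By (R3), all of them precede $R$ and have $\chi(v,y')\ne\chi(y,y')$. Only $m-1$ colors remain, so $\chi(v,y')=\chi(v',y')$ for two of these points. Since $y'$ lies in a bar, this contradicts (S4).
\end{proof}

\subsection{Proofs of the two lemmas}\label{subsec:operations}

We identify $P$ with $[0,\ell]$, and we may assume that $\eta$ is small enough for Proposition \ref{prop:replace}. The parameter $\mu$ is always chosen last, as small as needed.

\begin{proof}[Proof of Lemma \ref{lem:fold}]
We begin with (b). The function $g=d(w,\cdot)$ is $1$-Lipschitz on $P$. So there is a piecewise affine function $\tilde g$ with slopes $\pm1$ such that $|\tilde g-g|\le\eta$. Obtain $R$ by deleting from $P$ small open neighborhoods of the breakpoints of $\tilde g$, of total length at most $\eta$. Let $\Phi(s)=s$, let $\pi$ be the inclusion, and color $R$ arbitrarily. Put $\beta_{\{w\}}=\tilde g-g$, and $\beta_V=0$ for all other pieces. Then (R1) holds.

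On each interval of $R$ we have $|\Delta'_w|=1$, and $\Delta'_v=\Delta_v$ for the old points $v\ne w$. Later points of $R$ see this interval at rate $-1$. If $y<y'$ lie in different intervals and $s=y'-y$, then
\[
|\Delta'_w(y,y')|\le\frac s{s+\mu},\qquad\Delta'_v(y,y')=\frac s{s+\mu}\,\Delta_v(y,y')\quad(v\ne w).
\]
Here $s$ is bounded below. For small $\mu$, (S1) therefore gives (R2), and it shows that the set in (R3) is contained in $\{w\}$. This proves (b).

For (a), delete one open interval from the middle of $P$ and take all $\beta_V=0$. The verification is the same.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stretch}]
Let $q\ge2$ be a large integer and put $u=\ell/q$. Let $R$ consist of $q$ intervals of length $u$, the first starting at $0$, separated by gaps of length $\delta u$. Let $\pi$ translate these intervals onto $[0,u],[u,2u],\dots,[\ell-u,\ell]$. Color the gaps cyclically by $1,\dots,m$. For $y<y'$ in different intervals, let $\chi(y,y')$ be the color of the first gap after $y$. Put
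\[
\Phi(s)=\min\{s,\ \kappa s+2\delta u\}.
\]
The new bars have total length $\ell$. The distances between consecutive ones add up to at least $(q-1)\delta u\ge\delta\ell/2$.

For $y<y'$ in $R$, write $s=y'-y$ and $h=\pi y'-\pi y$, and let $k$ be the number of gaps between $y$ and $y'$. Then $s=h+k\delta u$ and $|h-ku|\le u$. Consequently
\begin{equation}\label{eq:kappa}
|\kappa s-h|=\kappa\delta\,|ku-h|\le\delta u ,
\end{equation}
and so
\begin{equation}\label{eq:Phi}
\Phi(s)=h+\delta u\ \mbox{ if }k=1,\qquad h+\delta u\le\Phi(s)\le h+3\delta u\ \mbox{ if }k\ge2 .
\end{equation}

\smallskip
\noindent{\bf Later pieces.} Let $V>P$. Since $P$ is taut, $d(v,y)=d(v,0)\pm y$ for $v\in V$ and $y\in P$. By continuity, the sign depends only on $V$. With the same sign, set $\beta_V(y)=\pm(\kappa y-\pi y)$. Then $|\beta_V|\le\delta u$ by \eqref{eq:kappa}, and $|\Delta'_v(y,y')|=\kappa s/d'(y,y')$. This equals $\kappa>\sigma$ if $k=0$. If $k\ge1$ it lies in $(\alpha,1)$, since $\kappa s<d'(y,y')\le s+\mu$.

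\smallskip
\noindent{\bf Earlier pieces.} Let $\sigma'$ be the constant in (S1) for $Z$, and choose $0<\eps<\min\{1-\alpha,\sigma'-\sigma\}$. Let $V<P$ and put $t=\chi(V,P)$. Define $\beta_V$ by the following rules:
\begin{itemize}
\item $\beta_V(0)=0$, and $\beta_V$ has slope $-\eps\delta/m$ on each interval of $R$;
\item $\beta_V$ increases by $(\alpha+\eps)\delta u$ across each gap of color $t$;
\item $\beta_V$ decreases by $\lambda\delta u$ across every other gap.
\end{itemize}
Since $(m-1)\lambda=\alpha$, the changes over $m$ consecutive intervals and gaps cancel. Each such period contains just one increase, of size at most $\delta u$. So the oscillation of $\beta_V$ is at most $\delta u$.

Let $v\in V$ and put $D=d'(v,y')-d'(v,y)$. By (S1), $d(v,\pi y')-d(v,\pi y)$ lies in $[\sigma'h,h]$. If $k=0$, we conclude that $\sigma'-\eps\le\Delta'_v(y,y')\le1$. If $k\ge1$, then $D\le h+\delta u<d'(y,y')$ by \eqref{eq:Phi}, and we bound $D$ from below in three cases.
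\begin{itemize}
\item If $k\ge2$, then $h\ge u$. Thus $D\ge(\sigma-\delta)h$, while $d'(y,y')\le(1+3\delta)h+\mu$. By \eqref{eq:delta}, $\Delta'_v(y,y')>\alpha$ for small $\mu$.
\item If $k=1$ and the gap has color $t$, then $D\ge\sigma h+(\alpha+\eps)\delta u$, while $d'(y,y')=h+\delta u+\mu$. Again $\Delta'_v(y,y')>\alpha$ for small $\mu$.
\item If $k=1$ and the gap has another color, then $D\ge-\lambda\delta u>-\lambda d'(y,y')$.
\end{itemize}

These estimates prove (R2). They also show that $|\Delta'_v(y,y')|\le\alpha$ can occur only in the last case, where $v<R$ and $\chi(v,y')=t\ne\chi(y,y')$. This is (R3). Finally, (R1) holds if $3\delta u+\mu\le\eta$.
\end{proof}

\section{Curves in finite-dimensional normed spaces}\label{sec:normed}

\subsection{Proof of Theorem \ref{thm:normed}(i)}

We use the case $k=n-1$ of \cite[Theorem 2.1]{BK}.

\begin{proposition}[B\'ar\'any--Karasev]\label{prop:BK}
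If a compact set $K\subset\R^n$ meets every hyperplane through the origin, then the origin is a convex combination of at most $n$ points of $K$.
\end{proposition}

Let $X$ be an $n$-dimensional normed space and let $0\le\lambda<1/(n-1)$. Suppose, for a contradiction, that $X$ contains $T$-long $\lambda$-chains for every $T$.

\begin{lemma}\label{lem:directions}
Under this assumption, let $\xi_1,\dots,\xi_k$ be linear functionals of norm one and let $0<\eps\le1$. Then there is a $\lambda$-chain $x_1<\dots<x_k<z$ with $|\xi_i(z-x_i)|\le\eps\|z-x_i\|$ for all $i$.
\end{lemma}

\begin{proof}
Fix a functional $\xi$ of norm one, and fix $T\ge1$ larger than the constant $C(M,\eps/4)$ of Proposition \ref{prop:line}. Apply Proposition \ref{prop:select}, with $\eta=\eps/(4M)$, to a sufficiently long $\lambda$-chain. The subchain $Y$ is $T$-long. By Proposition \ref{prop:line}, it contains points $x<y$ with $|\xi(y-x)|\le\frac\eps4\|y-x\|$.

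By bounded turning, the step of $Y$ which ends at $y$ has length at most $M\|y-x\|$. So $y$ is the first point of a $T$-long arc $A$ of diameter at most $\frac\eps4\|y-x\|$. Every $z\in A$ satisfies
\[
|\xi(z-x)|\le\tfrac\eps2\|y-x\|\le\eps\|z-x\| .
\]
Since $T$ is arbitrarily large, we can carry this out for $\xi_1$, repeat it inside $A$ for $\xi_2$, and so on. Finally we take for $z$ any point of the last arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normed}(i)]
For a chain as in Lemma \ref{lem:directions}, put $u_i=(z-x_i)/\|z-x_i\|$, and choose a functional $f_i$ of norm one with $f_i(u_i)=1$. If $i<j$, then
\[
\|z-x_i\|-f_i(z-x_j)=f_i(x_j-x_i)\le\|x_j-x_i\|\le\|z-x_i\|+\lambda\|z-x_j\| .
\]
Hence $f_i(u_j)\ge-\lambda$.

Let $(\xi_i)$ be a sequence each of whose tails is dense in the unit sphere of $X^*$. Apply the above to $\xi_1,\dots,\xi_k$ with $\eps=1/k$, and let $k\to\infty$ along a diagonal subsequence. We obtain infinite sequences of unit vectors $u_i$ and unit functionals $f_i$ such that
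\[
\xi_i(u_i)=0,\qquad f_i(u_i)=1,\qquad f_i(u_j)\ge-\lambda\ \mbox{ for }i<j .
\]
Let $\mathcal K$ be the compact set of cluster points of the sequence $(u_i,f_i)$. For any $(u,f)$ and $(v,g)$ in $\mathcal K$, we have $f(u)=1$ and $f(v)\ge-\lambda$. By the choice of $(\xi_i)$, the projection of $\mathcal K$ to $X$ meets every hyperplane through the origin.

Proposition \ref{prop:BK} gives $(v_1,g_1),\dots,(v_n,g_n)\in\mathcal K$ and a convex combination $\sum_it_iv_i=0$. We may assume that $t_1\ge1/n$. Applying $g_1$, we obtain
\[
0\ge t_1-\lambda(1-t_1)\ge\frac{1-(n-1)\lambda}n>0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:normed}(ii)}

Let $\lambda=1/(n-1)$ and $c=\lambda/6$. Fix a unit vector $e\in\R^n$, and let $\omega_1,\dots,\omega_n$ be the vertices of a regular simplex inscribed in the unit sphere of $e^\perp$. Thus $\sum_j\omega_j=0$ and $\langle\omega_i,\omega_j\rangle=-\lambda$ for $i\ne j$. Let $\mathcal C$ be the cone of all vectors
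\begin{equation}\label{eq:cone}
w=he+a\omega_j+E,\qquad h,a\ge0,\quad h+a>0,\quad E\perp e,\quad|E|\le\frac{ch^2}{h+a}.
\end{equation}

\begin{lemma}\label{lem:cone}
If $w,w'\in\mathcal C$, then $\langle w,w'\rangle\ge-\lambda|w||w'|$.
\end{lemma}

\begin{proof}
Scale so that $h^2+a^2=h'^2+a'^2=1$. Then $|E|\le ch^2$ and $|E'|\le ch'^2$. With $H=h^2+h'^2$, we have $aa'\le1-H/2$ and $|w||w'|\ge1-cH$. Also $\langle w,w'\rangle\ge-\lambda aa'-2cH$. Therefore
\[
\langle w,w'\rangle+\lambda|w||w'|\ge(\lambda/2-2c-\lambda c)H\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normed}(ii)]
It suffices to construct a bounded, continuous, injective, unrectifiable curve such that $y-x\in\mathcal C$ whenever $x$ precedes $y$. Indeed, for $x<y<z$ on such a curve, Lemma \ref{lem:cone} gives
\[
|z-x|\ge\Bigl\langle z-x,\frac{y-x}{|y-x|}\Bigr\rangle\ge|y-x|-\lambda|z-y| ,
\]
and in the same way $|z-x|\ge|z-y|-\lambda|y-x|$.

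Put $\delta=c/(8n)$. We define inductively numbers $u_k>0$ with $u_{k+1}\le u_k/2$, and right-continuous step functions $\phi_k:[0,1]\to e^\perp$ with finite jump sets $J_k$. At stage $k$, divide $[0,1]$ into equal intervals of length $nu_k$. Retain those at distance at least $\sqrt{u_k}$ from $J_1\cup\dots\cup J_{k-1}$. We choose $u_k$ so small that the retained intervals have total length at least $\tfrac12$. Let $\phi_k(0)=0$, and in each retained interval $[b,b+nu_k]$ let $\phi_k$ jump by $\delta u_k\omega_j$ at the point $b+(j-\tfrac12)u_k$, for $j=1,\dots,n$.

Then $\phi_k$ vanishes outside the retained intervals, and $|\phi_k|\le n\delta u_k$. The sets $J_k$ are pairwise disjoint, the points of $J_k$ are at least $u_k$ apart, and the jumps of $\phi_k$ have total size at least $\delta/2$.

The series $\phi=\sum_k\phi_k$ converges uniformly. So $\phi$ has one-sided limits everywhere, and its jumps are exactly those of the functions $\phi_k$. Take the graph $\{te+\phi(t):0\le t\le1\}$ and fill in each jump with a line segment. Inserting a parameter interval of length $2^{-i}$ at the $i$th jump, we obtain a continuous injective curve on a compact interval. Its length is at least the total size of the jumps, which is infinite.

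Let $x$ precede $y$ on this curve, with $e$-coordinates $s\le t$, and put $h=t-s$. Then $y-x=he+\sum_lw_l$. Here $w_l$ is the increment of $\phi_l$ from $x$ to $y$, including any partly traversed jumps, so $|w_l|\le2n\delta u_l$. If $[s,t]$ meets no $J_k$, then $y-x=he\in\mathcal C$. Otherwise let $k$ be the least index for which it meets $J_k$. Then $w_l=0$ for $l<k$. For $l>k$, we have $w_l=0$ unless $[s,t]$ meets an interval retained at stage $l$, which forces $u_l\le h^2$. Hence
\[
\sum_{l>k}|w_l|\le4n\delta h^2 .
\]

If $[s,t]$ contains just one point of $J_k$, then $w_k=a\omega_j$ for some $j$ and some $0\le a\le1$. Since $h+a\le2$, \eqref{eq:cone} holds with $E=\sum_{l>k}w_l$. If $[s,t]$ contains at least two points of $J_k$, then $u_k\le h$. In this case $\sum_l|w_l|\le6n\delta h\le ch$, and \eqref{eq:cone} holds with $a=0$. In both cases $y-x\in\mathcal C$.
\end{proof}

\section{Questions and further comments}\label{sec:questions}

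The Euclidean example in Theorem \ref{thm:normed}(ii) is continuous, whereas the example in Theorem \ref{thm:metric}(ii) is a sequence.

\begin{question}
Is $\alpha/(N-2)$ still the optimal threshold in Theorem \ref{thm:metric} if only continuous curves are allowed?
\end{question}

Theorem \ref{thm:normed} shows that the Euclidean norm minimizes $\lambda_0^*$ among all norms on $\R^n$.

\begin{question}
How large can $\lambda_0^*(X)$ be for an $n$-dimensional normed space $X$?
\end{question}

The constant in Theorem \ref{thm:metric}(i) can be read off from the proof. The one in Theorem \ref{thm:normed}(i) comes from a compactness argument.

\begin{question}
How fast does the best length bound in Euclidean $\R^n$ grow as $\lambda$ increases to $1/(n-1)$?
\end{question}

\end{document}
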